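# Sharp error estimates for Galerkin methods for parabolic problems on non-nested time-dependent meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conforming and discontinuous Galerkin approximations of the heat equation in which the mesh is repeatedly replaced by an unrelated one and the solution is transferred by $L^2$-projection. Let the meshes have size $h$, let the polynomial degree be $r-1$, and let consecutive mesh changes be at least a time $\delta$ apart. Under elliptic regularity of order $r$, we prove that the spatial error in $L^\infty(L^2)$ is $O(H^r)$, where $H=h(1+h^2/\delta)^{1/(2r-2)}$, with an additional factor $|\log H|^{1/2}$ for linear elements. No relation between $h$, $\delta$ and the time steps is required. One-dimensional examples show that both the exponent and the logarithm are attained throughout the range $h^{2r}\le\delta\le h^2$.

## 1 Introduction

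Finite element spaces that change with time were analysed by Dupont [10] in 1982, who also showed by an example that too frequent changes can destroy convergence. Mesh modification has since become a standard part of adaptive algorithms for evolution problems, cf. [3, 8, 11]. More recently, polytopic methods have made it natural to use consecutive meshes that have no hierarchical relation at all, cf. [5, 6].

The available a priori theory follows two lines. Energy estimates, such as those of Dupont and of Chrysafinos and Walkington [7], charge each mesh change with the square of a projection error. For meshes of size $h$, polynomials of degree $r-1$ and changes a time $\delta$ apart, they give a spatial error of order $h^{r-1}+h^r\delta^{-1/2}$. The duality argument of Eriksson and Johnson [11] gives the optimal order $h^2$ in $L^\infty(L^2)$ for linear elements, up to a logarithm. However, it requires that at each step either the new space is contained in the old one, or $h^2$ is a *sufficiently small* multiple of the time step. To our knowledge, the true size of the $L^2$-error has remained unknown when $h^2/\delta$ is of order one but not small, and in the whole range $h^{2r}\ll\delta\ll h^2$. These are the regimes met when a code takes small time steps and adapts the mesh often.

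In this paper we determine that error. Under elliptic regularity of order $r$, the method behaves like a method on a fixed mesh of size
$$H=h\,(1+h^2/\delta)^{1/(2r-2)} .$$
This improves the energy estimates by the factor $H$ and removes the smallness condition of [11]. For example, quadratic elements on a box with $\delta=h^3$ give order $h^{9/4}$ instead of $h^{3/2}$. We also prove matching lower bounds in one dimension. For linear elements they show that the logarithm is unavoidable, even for a stationary polynomial solution.

Our setting resembles that of the analysis of non-nested multigrid methods by Antonietti and Pennesi [2]. They connect unrelated meshes by the $L^2$-projection and, following [9], do not ask the transfer to decrease the energy: the smoother pays for the defect. Discrete functions are compared through an $H^1$-conforming approximant introduced in [1]. In this analogy the time steps act as the smoother, so that $\delta/h^2$ plays the role of the number of smoothing steps. A direct transposition would again require $\delta/h^2$ to be large. The new step is to absorb the defect only at frequencies below a small multiple of $1/H$, where it is small for every $\delta$. The conforming approximant then shows that all other frequencies are damped.

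Sect. 2 describes the problem and its discretization, and Sect. 3 collects preliminary results. The error estimate is proved in Sect. 4 and the lower bounds in Sect. 5. In Sect. 6 the estimate is extended to time discretizations of arbitrary order.

## 2 Model problem and its discretization

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded convex polytope, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)$. Let $A=-\Delta$ with domain $W=H^2(\Omega)\cap H^1_0(\Omega)$. We consider
$$u_t+Au=f\quad\text{in }(0,T],\qquad u(0)=u_0. \tag{1}$$
We fix a polynomial degree $k\ge1$ and set $r=k+1$. We also fix a real number $s\in[2,r]$ such that
$$\|z\|_{H^s(\Omega)}\lesssim |z|_s:=\|A^{s/2}z\|\qquad\forall z\in D(A^{s/2}). \tag{2}$$
By convexity $s=2$ is always admissible [12]. On an interval or a box the eigenfunctions are products of sines, and one may take $s=r$.

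*Remark 1.* The constants hidden in $\lesssim$, $\gtrsim$ and $\approx$ may depend on $\Omega$, $k$, $s$, the penalty parameter and the constants in Assumption 1. They do not depend on $h$, $\delta$, $T$ or the time steps.

### 2.1 Grid assumptions

Let $0=t_0<\dots<t_N=T$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max_n\tau_n$. Each $n=0,\dots,N$ has its own mesh $\mathcal T_n$ and space $V_n$.

**Assumption 1.** One of the following holds, uniformly in $n$.

- **(C)** $\mathcal T_n$ is a shape-regular conforming simplicial mesh whose elements have diameter $\approx h$. The space $V_n\subset H^1_0(\Omega)$ is the Lagrange space of degree $k$.
- **(D)** $\mathcal T_n$ consists of Lipschitz polytopes $\kappa$ of diameter at most $h$, each containing a ball of radius $\gtrsim h$. Each face $F\subset\partial\kappa$ is a face of a simplex $T_F\subset\kappa$ with $h|F|\lesssim|T_F|$, and these simplices do not overlap. The space $V_n$ consists of all piecewise polynomials of degree at most $k$.

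Set $\chi_n=1$ if $V_n\ne V_{n-1}$, and $\chi_n=0$ otherwise.

**Assumption 2.** There is $\delta>0$ such that $t_{n'}-t_n\ge\delta$ whenever $n<n'$ and $\chi_n=\chi_{n'}=1$.

*Remark 2.* No relation between the meshes of different steps is assumed. If the mesh changes at every step, one may take $\delta=\min_n\tau_n$. Case (D) allows arbitrarily many and arbitrarily small faces, cf. [5].

We shall use the quantities
$$\omega_n=\tau_n+h^2\chi_n,\qquad \gamma=1+\frac{h^2}{\delta},\qquad H=h\,\gamma^{1/(2s-2)}, \tag{3}$$
and we put $L=(1+\log^+(1/H))^{1/2}$ if $s=2$, and $L=1$ if $s>2$.

### 2.2 Discrete formulation

In case (C) let $a_n(v,w)=(\nabla v,\nabla w)$ and $\|v\|_n=\|\nabla v\|$. In case (D) let $\mathcal F_n$ be the union of the faces, $\nabla_n$ the broken gradient, and $[\![\cdot]\!]$, $\{\cdot\}$ the usual vector-valued jump and the average. We use the symmetric interior penalty form and norm
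$$a_n(v,w)=(\nabla_nv,\nabla_nw)-\int_{\mathcal F_n}\Big(\{\nabla_n v\}\cdot[\![w]\!]+\{\nabla_n w\}\cdot[\![v]\!]-\frac{C_\sigma}{h}[\![v]\!]\cdot[\![w]\!]\Big),$$
$$\|v\|_n^2=\|\nabla_nv\|^2+h^{-1}\|[\![v]\!]\|_{L^2(\mathcal F_n)}^2+h\|\{\nabla_nv\}\|^2_{L^2(\mathcal F_n)},$$
with $C_\sigma$ sufficiently large.

Let $P_n$ be the $L^2$-projection onto $V_n$. The backward Euler method starts from $U^0=P_0u_0$ and defines $U^n\in V_n$ by
$$(U^n-U^{n-1},v)+\tau_na_n(U^n,v)=\tau_n(f(t_n),v)\qquad\forall v\in V_n. \tag{4}$$
Only $P_nU^{n-1}$ enters (4), so the transfer operator is the $L^2$-projection.

## 3 Preliminary results

**Lemma 1.** *In case (D), for every $\kappa\in\mathcal T_n$,*
$$\|v\|^2_{L^2(\partial\kappa)}\lesssim h^{-1}\|v\|^2_{L^2(\kappa)}+h\|\nabla v\|^2_{L^2(\kappa)}\qquad\forall v\in H^1(\kappa).$$
*Moreover, $\|\nabla v\|_{L^2(\kappa)}\lesssim h^{-1}\|v\|_{L^2(\kappa)}$ for polynomials of degree at most $k$.*

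The first inequality is proved in [2, Appendix A] by summing over the simplices $T_F$. The second follows from the equivalence of polynomial norms on an inscribed and a circumscribed ball.

**Lemma 2.** *For $2\le\sigma\le r$ and $w\in H^\sigma(\Omega)\cap H_0^1(\Omega)$,*
$$\|w-P_nw\|+h\|w-P_nw\|_n\lesssim h^\sigma\|w\|_{H^\sigma(\Omega)}. \tag{5}$$
*In case (D), also $\sum_\kappa\|g-P_ng\|^2_{L^2(\partial\kappa)}\lesssim h\|g\|^2_{H^1(\Omega)}$ for all $g\in H^1(\Omega)$.*

*Proof.* In case (C), compare $P_nw$ with the Scott–Zhang interpolant and use the inverse inequality, cf. [4].

In case (D), let $1\le\sigma\le r$ be an integer and extend $w\in H^\sigma(\Omega)$ to $\mathbb R^d$. Let $q_\kappa$ be its averaged Taylor polynomial on a ball of radius $2h$ containing $\kappa$. These balls have bounded overlap, so
$$\sum_\kappa|w-q_\kappa|^2_{H^j(\kappa)}\lesssim h^{2\sigma-2j}\|w\|^2_{H^\sigma(\Omega)},\qquad 0\le j\le\min(2,\sigma).$$
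On $\kappa$ we have $P_nw-q_\kappa=P_n(w-q_\kappa)$. By the inverse inequality, the same bounds therefore hold for $w-P_nw$. The trace inequality gives both claims, and non-integer $\sigma$ follow by interpolation. ∎

The next lemma concerns the discrete exponential weights used throughout the paper. Its proof is in Appendix A.

**Lemma 3.** *Let $\mu>0$, $1\le m\le N$ and $\beta_n=\prod_{i=n}^m(1+\mu\tau_i)^{-1}$. All sums below run over $1\le n\le m$.*

1. *We have $\beta_{n+1}-\beta_n=\mu\tau_n\beta_n$, with $\beta_{m+1}=1$, and hence $\sum\mu\tau_n\beta_n=1-\beta_1$. If $\mu\le h^{-2}$, then $\sum\omega_n\beta_n\le2\gamma/\mu$.*
2. *If $(1+\mu\tau_n)y_n\le y_{n-1}+g_n$ for all $n$, then $y_m\le\beta_1y_0+\sum\beta_ng_n$. The same holds with equalities.*
3. *If $y_n\ge0$ and $y_n-y_{n-1}+d_n\le g_n$ for all $n$, then $\sum\beta_nd_n\le\max_{0\le n\le m}y_n+\sum\beta_ng_n$.*

## 4 An abstract framework for changing spaces

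### 4.1 Convergence analysis

Besides Assumption 2, the analysis uses only the following three properties, uniformly in $n$.

- **A.1** *Stability and consistency.* The form $a_n$ is symmetric on $V_n+W$, and
$$a_n(v,v)\gtrsim\|v\|_n^2\quad\forall v\in V_n,\qquad |a_n(v,w)|\lesssim\|v\|_n\|w\|_n\quad\forall v,w\in V_n+W,$$
$$a_n(w,v)=(Aw,v)\quad\forall w\in W,\ v\in V_n+W.$$
- **A.2** *Regularity-approximation property.* For all $z\in D(A^{s/2})$,
$$\|z-P_nz\|+h\|z-P_nz\|_n\lesssim h^s|z|_s .$$
- **A.3** *Conforming approximant.* For each $v\in V_n$ there is $\mathcal Hv\in H^1_0(\Omega)$ with
$$\|v-\mathcal Hv\|\lesssim h\|v\|_n,\qquad\|\nabla\mathcal Hv\|\lesssim\|v\|_n .$$

Write $u^n=u(t_n)$, $\eta^n=u^n-P_nu^n$, and
$$\mathcal E=\max_{0\le n\le N}\big(h^{-1}\|\eta^n\|+\|\eta^n\|_n\big).$$

**Theorem 1.** *Let Assumption 2 and A.1–A.3 hold. If $u\in C([0,T];W)$ and $u_{tt}\in L^1(0,T;L^2(\Omega))$, then*
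$$\max_n\|u(t_n)-U^n\|\lesssim L\,H\gamma^{1/2}\,\mathcal E+\tau\int_0^T\|u_{tt}\|\,dt .$$

We first separate the time error. Let $\tilde U^n$ solve (4), with $\tilde U^0=U^0$, when $\tau_nf(t_n)$ is replaced by $u^n-u^{n-1}+\tau_nAu^n$. The two right-hand sides differ by $u^n-u^{n-1}-\tau_nu_t(t_n)$. Testing the equation for $U^n-\tilde U^n$ with this difference itself gives
$$\|U^n-\tilde U^n\|\le\sum_{i\le n}\|u^i-u^{i-1}-\tau_iu_t(t_i)\|\le\tau\int_0^T\|u_{tt}\|\,dt. \tag{6}$$

It remains to bound $\theta^n=\tilde U^n-P_nu^n\in V_n$. We have $\theta^0=0$ and, by consistency,
$$(\theta^n-\theta^{n-1},v)+\tau_na_n(\theta^n,v)=\tau_na_n(\eta^n,v)-(\eta^{n-1},v)\qquad\forall v\in V_n. \tag{7}$$
We denote the dissipation at step $n$ by
$$d_n=\|\theta^n-\theta^{n-1}\|^2+\tau_n\|\theta^n\|_n^2 .$$
The first lemma is the local form of the energy estimates of [7, 10].

**Lemma 4.** *There are constants $c,C>0$ such that*
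$$\|\theta^n\|^2-\|\theta^{n-1}\|^2+c\,d_n\le C\omega_n\mathcal E^2. \tag{8}$$

*Proof.* Take $v=\theta^n$ in (7). Since $\eta^{n-1}\perp V_{n-1}$,
$$(\eta^{n-1},\theta^n)=\chi_n(\eta^{n-1},\theta^n-\theta^{n-1}).$$
Now use A.1, the bounds $\|\eta^{n-1}\|\le h\mathcal E$ and $\|\eta^n\|_n\le\mathcal E$, and Young's inequality. ∎

The second lemma measures how far $\theta^n$ is from solving the homogeneous time-discrete equation, which involves no mesh.

**Lemma 5.** *If $z$ is a combination of eigenfunctions of $A$ with eigenvalues at most $h^{-2}$, then*
$$\big|(\theta^n-\theta^{n-1},z)+\tau_n(\theta^n,Az)\big|\lesssim h^{s-1}\big(\omega_n^{1/2}d_n^{1/2}+\omega_n\mathcal E\big)|z|_s. \tag{9}$$

*Proof.* Let $\zeta=z-P_nz$. By consistency and (7) with $v=P_nz$, the expression inside the absolute value equals
$$(\theta^n-\theta^{n-1},\zeta)+\tau_na_n(\theta^n,\zeta)+\tau_na_n(\eta^n,P_nz)-(\eta^{n-1},P_nz).$$

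The first term vanishes if $\chi_n=0$. By A.1 and A.2, the first two terms together are therefore bounded by a multiple of
$$\big(h^s\chi_n\|\theta^n-\theta^{n-1}\|+h^{s-1}\tau_n\|\theta^n\|_n\big)|z|_s\le h^{s-1}\omega_n^{1/2}d_n^{1/2}|z|_s .$$

For the third term, consistency and $\eta^n\perp V_n$ give
$$a_n(\eta^n,P_nz)=(\eta^n,Az-P_nAz)-a_n(\eta^n,\zeta).$$
Since $|Az|_s\le h^{-2}|z|_s$, both terms on the right are $\lesssim h^{s-1}\mathcal E|z|_s$.

Finally,
$$|(\eta^{n-1},P_nz)|=|(\eta^{n-1},P_nz-P_{n-1}z)|\lesssim\chi_nh^{s+1}\mathcal E|z|_s .$$
Adding these bounds gives (9). ∎

*Proof of Theorem 1.* Let $\Theta=\max_n\|\theta^n\|$ and $\nu=\varepsilon H^{-2}$, where $\varepsilon\in(0,1]$ will be chosen below. Note that $\nu\le h^{-2}$. Let $\Pi$ be the spectral projection of $A$ associated with $(0,\nu]$. The constants in this proof do not depend on $\varepsilon$.

*Low frequencies.* For $j\ge1$ put $\mu=\mu_j=4^{-j}\nu$, and let $\Pi_j$ be the spectral projection associated with $(\mu,4\mu]$. On its range we have $|z|_s\le(4\mu)^{s/2}\|z\|$ and $\|(I+\tau_nA)z\|\ge(1+\mu\tau_n)\|z\|$. Hence (9) yields
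$$(1+\mu\tau_n)\|\Pi_j\theta^n\|\le\|\Pi_j\theta^{n-1}\|+C\mu^{s/2}h^{s-1}\big(\omega_n^{1/2}d_n^{1/2}+\omega_n\mathcal E\big). \tag{10}$$

Fix $m$ and let $\beta_n$ be the weights of Lemma 3. Parts 1 and 3 of that lemma, applied to (8), give
$$\sum\beta_n\omega_n\le\frac{2\gamma}{\mu},\qquad\sum\beta_nd_n\lesssim\Theta^2+\frac{\gamma}{\mu}\mathcal E^2 .$$
We apply part 2 to (10) and use the Cauchy–Schwarz inequality. Since $h^{s-1}\gamma^{1/2}=H^{s-1}$, we obtain
$$\begin{aligned}\|\Pi_j\theta^m\|&\lesssim\mu^{s/2}h^{s-1}\Big(\Big(\frac\gamma\mu\Big)^{1/2}\Theta+\frac\gamma\mu\mathcal E\Big)\\ &=(\mu H^2)^{(s-1)/2}\,\Theta+(\mu H^2)^{(s-2)/2}\,H\gamma^{1/2}\mathcal E .\end{aligned}$$

Here $\mu_jH^2=4^{-j}\varepsilon$. We square and sum over those $j$ for which $\Pi_j\neq0$. If $s>2$, both resulting series are geometric. If $s=2$, we use that there are $\lesssim1+\log^+(1/H)$ such indices. In either case
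$$\max_m\|\Pi\theta^m\|^2\lesssim\varepsilon^{s-1}\Theta^2+L^2H^2\gamma\,\mathcal E^2. \tag{11}$$

*High frequencies.* For $v\in V_n$, property A.3 and $h\le\nu^{-1/2}$ give
$$\|(I-\Pi)v\|\le\|v-\mathcal Hv\|+\nu^{-1/2}\|\nabla\mathcal Hv\|\lesssim\nu^{-1/2}\|v\|_n. \tag{12}$$
So there is a constant $c_1\in(0,1]$ such that, with $\mu=c_1\nu$,
$$c\,d_n\ge\mu\tau_n\big(\|\theta^n\|^2-\|\Pi\theta^n\|^2\big).$$
Inserting this into (8), we find
$$(1+\mu\tau_n)\|\theta^n\|^2\le\|\theta^{n-1}\|^2+\mu\tau_n\|\Pi\theta^n\|^2+C\omega_n\mathcal E^2 .$$
Parts 1 and 2 of Lemma 3, together with (11), then give
$$\Theta^2\le\max_n\|\Pi\theta^n\|^2+\frac{2C\gamma}{c_1\nu}\mathcal E^2\le C'\varepsilon^{s-1}\Theta^2+C'(L^2+\varepsilon^{-1})H^2\gamma\,\mathcal E^2 .$$

We fix $\varepsilon$ with $C'\varepsilon^{s-1}\le1/2$ and conclude that $\Theta\lesssim LH\gamma^{1/2}\mathcal E$. The theorem follows from this bound, (6), and $\|\eta^n\|\le h\mathcal E$. ∎

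### 4.2 Verification of Assumptions A.1 and A.2

In case (C), A.1 is immediate. In case (D), continuity follows from the Cauchy–Schwarz inequality and consistency from elementwise integration by parts. Lemma 1 gives
$$h\|\{\nabla_nv\}\|^2_{L^2(\mathcal F_n)}\lesssim\|\nabla_nv\|^2\qquad\forall v\in V_n,$$
and hence coercivity for large $C_\sigma$. In both cases A.2 follows from (5) and (2).

### 4.3 Verification of Assumption A.3

In case (C) we take $\mathcal Hv=v$. In case (D) we use the construction of [1, 2], and include the short proof.

**Proposition 1.** *Property A.3 holds in case (D).*

*Proof.* Define the discrete gradient $\mathcal Gv\in[V_n]^d$ by
$$(\mathcal Gv,\psi)=(\nabla_nv,\psi)-\int_{\mathcal F_n}[\![v]\!]\cdot\{\psi\}\qquad\forall\psi\in[V_n]^d.$$
Let $\mathcal Hv\in H^1_0(\Omega)$ solve $(\nabla\mathcal Hv,\nabla w)=(\mathcal Gv,\nabla w)$ for all $w\in H^1_0(\Omega)$. By Lemma 1, $\|\nabla\mathcal Hv\|\le\|\mathcal Gv\|\lesssim\|v\|_n$.

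Let $z=A^{-1}(v-\mathcal Hv)$. Integration by parts and Lemma 2 give
$$\|v-\mathcal Hv\|^2=(v,Az)-(\mathcal Gv,\nabla z)=\int_{\mathcal F_n}[\![v]\!]\cdot\{P_n\nabla z-\nabla z\}\lesssim h\|v\|_n\|z\|_{H^2(\Omega)} .$$
The claim follows from $H^2$-regularity. ∎

By (5), $\mathcal E\lesssim h^{r-1}\max_n\|u^n\|_{H^r(\Omega)}$. Theorem 1 therefore has the following consequence.

**Corollary 1.** *Under Assumptions 1 and 2, for $u$ as in Theorem 1,*
$$\max_n\|u(t_n)-U^n\|\lesssim L\,h^r\Big(1+\frac{h^2}{\delta}\Big)^{\frac{s}{2s-2}}\max_n\|u(t_n)\|_{H^r(\Omega)}+\tau\int_0^T\|u_{tt}\|\,dt .$$
*If $s=r$, the first term is $LH^r\max_n\|u(t_n)\|_{H^r(\Omega)}$.*

*Remark 3.* The order $Lh^r$ is retained whenever $\delta\ge c_0h^2$, for *any* fixed $c_0>0$. This condition concerns the time between mesh changes, so the individual steps may be arbitrarily small. For linear elements on any convex polytope the spatial error is $O\big(L(h^2+h^4/\delta)\big)$.

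## 5 Sharpness of the estimate

We take $\Omega=(0,1)$, $T=1$, continuous elements, $s=r$, and uniform steps $\tau=1/N=\delta$. The solution is the stationary function
$$u(x)=x-x^r,\qquad f=-u'' ,$$
so there is no time discretization error.

**Theorem 2.** *Let $h\le1/2$ be a power of two and let $h^{2r}\le\tau\le h^2$. There are meshes $\mathcal T_0,\dots,\mathcal T_N$, all of whose elements have length $h/2$ or $h$, such that*
$$\max_n\|u-U^n\|\gtrsim L\,H^r .$$

We alternate between two meshes, in the spirit of Dupont's example [10]. Their common nodes form a coarse partition of size proportional to $H$, and we show that the discrete solution is forced close to the corresponding coarse space.

Let $\alpha\in(0,1/4]$ be a small parameter. The constants in this section do not depend on $\alpha$ until it is fixed. We distinguish two cases.

- **(a)** If $\alpha H<h$, let $\ell=h/2$.
- **(b)** Otherwise, let $\ell$ be the largest power of two not exceeding $\alpha H$. Then $\ell\ge h$.

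Since $H\le\sqrt2$, in both cases
$$\alpha H/2\le\ell\le\min(H,1/4),\qquad\tau\le4\ell^2 .$$

Let $\mathcal K_n$ be partitions of $(0,1)$ into dyadic intervals of length $\ell$ or $2\ell$, with $\mathcal K_n=\mathcal K_{n-1}$ for even $n\geq2$. They will be specified below. Let $I_n$ be the Lagrange interpolant of degree $k$ on $\mathcal K_n$.

In case (a) we set $\mathcal T_n=\mathcal K_n$. In case (b), $\mathcal T_n$ is the uniform mesh of size $h$ for even $n$. For odd $n$, its nodes are the points $(i+\frac12)h$ together with the nodes of $\mathcal K_n$. In both cases $I_n$ maps $H_0^1(0,1)$ into $V_n$.

**Lemma 6.** *For $n\ge1$,*
$$\|U^n-I_nU^n\|\lesssim\alpha\,\ell\,\tau^{-1/2}\|U^n-U^{n-1}\| .$$

The proof is in Appendix B.

*Proof of Theorem 2.* Set
$$\rho^n=u-I_nu,\qquad\vartheta^n=U^n-I_nu,\qquad\xi^n=I_nu-I_{n-1}u .$$
Then $U^n-U^{n-1}=\vartheta^n-\vartheta^{n-1}+\xi^n$. Testing (4) with $\vartheta^n$ gives
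$$\|\vartheta^n\|^2-\|\vartheta^{n-1}\|^2+\|\vartheta^n-\vartheta^{n-1}\|^2\le\tau\|(\rho^n)'\|^2+2\|\xi^n\|\,\|\vartheta^n\|. \tag{13}$$

*Step 1: the power $H^r$.* Let every $\mathcal K_n$ be the uniform partition of size $\ell$. Then $\xi^n=0$, $\|\vartheta^0\|=\|P_0\rho^0\|\lesssim\ell^r$, and $\|(\rho^n)'\|\lesssim\ell^{r-1}$. Summing (13), we find
$$\sum_n\|U^n-U^{n-1}\|^2\lesssim\ell^{2r-2}.$$
Hence $\|U^n-U^{n-1}\|\lesssim\tau^{1/2}\ell^{r-1}$ for some $n$. For this $n$, Lemma 6 gives $\|U^n-I_nU^n\|\le C\alpha\ell^r$.

The $L^2$-distance from $u$ to the piecewise polynomials of degree $k$ on $\mathcal K_n$ equals $c_k\ell^r$. Here $c_k>0$ is the norm of the monic Legendre polynomial of degree $r$ on $(0,1)$. Therefore
$$\|u-U^n\|\ge(c_k-C\alpha)\ell^r .$$
Fixing a small $\alpha$ proves the theorem for $r\ge3$. It also proves it for $r=2$ when $H$ is bounded below by a fixed positive constant.

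*Step 2: the logarithm.* Let $r=2$ and let $\ell$ be small. We construct meshes for which about $\log(1/\ell)$ Fourier coefficients of the final error have size $\ell^2$.

Let $b$ be a large integer and $R=2^b$. Let $J$ be the largest integer with $4^{Jb}\le1/\ell$. For $j\in\{b,2b,\dots,Jb\}$ put
$$\varphi_j(x)=\sqrt2\sin(2^j\pi x),\qquad\mu_j=\pi^24^j\le\pi^2/\ell .$$
*Pattern $j$* is the partition with cells of length $2\ell$ where $\varphi_j>0$ and of length $\ell$ where $\varphi_j<0$. For odd $n$, let $\mathcal K_n$ be pattern $j$ if
$$4^{-j}R^{-1}<1-t_n\le4^{-j}R .$$
These time windows are disjoint and adjacent. For the remaining odd $n$, and for $n=0$, let $\mathcal K_n$ be uniform of size $\ell$. The coarse partition then changes at most $J+1$ times.

Write $e^n=u-U^n$ and $M=\ell^2+\max_n\|e^n\|$. By Corollary 1,
$$M\lesssim\alpha^{-2}\ell^2|\log\ell|^{1/2}. \tag{14}$$
Below, $o(\cdot)$ refers to $\ell\to0$ with $\alpha$ and $b$ fixed, and is uniform in $j$. The constants $C$ depend on neither $\alpha$ nor $b$.

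Fix $j$, and write $\varphi=\varphi_j$, $\mu=\mu_j$ and $\zeta^n=\varphi-I_n\varphi$. Note that $\mu\tau\lesssim\ell$. For linear elements in one dimension, $I_n$ is a Ritz projection. Hence
$$((e^n)',(I_n\varphi)')=((I_ne^n)',\varphi')=\mu(I_ne^n,\varphi),\qquad I_ne^n=e^n-\rho^n+(U^n-I_nU^n).$$
We test the error equation $(e^n-e^{n-1},v)+\tau((e^n)',v')=0$ with $v=I_n\varphi$. With $y_n=(e^n,\varphi)$, this gives
$$(1+\mu\tau)y_n=y_{n-1}+\mu\tau(\rho^n,\varphi)-\mu\tau(U^n-I_nU^n,\varphi)+(e^n-e^{n-1},\zeta^n).$$
By Lemma 3 with $m=N$, we have $y_N=S_1+S_2-S_3+S_4$, where
$$S_1=\beta_1y_0,\qquad S_2=\sum\mu\tau\beta_n(\rho^n,\varphi),$$
$$S_3=\sum\mu\tau\beta_n(U^n-I_nU^n,\varphi),\qquad S_4=\sum\beta_n(e^n-e^{n-1},\zeta^n).$$

On a cell $K=(x_-,x_+)$ we have $\rho^n=(x-x_-)(x_+-x)$. Thus $0\le\rho^n\le\ell^2$, and the mean of $\rho^n$ over $K$ is $|K|^2/6$.

*The term $S_1$.* Since $\beta_1\le(1+\mu)^{-1}\le1/R$ and $\|e^0\|\le\|\rho^0\|\le\ell^2$, we have $|S_1|\le\ell^2/R$.

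*The term $S_2$.* The positive and negative parts of $\varphi$ both have integral $\sqrt2/\pi$. If $\mathcal K_n$ is pattern $j$, replacing $\rho^n$ by its cell means therefore gives
$$(\rho^n,\varphi)=\frac{4\ell^2-\ell^2}{6}\,\frac{\sqrt2}{\pi}+O(\ell^3\mu^{1/2})\ge\frac{\ell^2}{5}$$
for small $\ell$. For every other $n$ we have $|(\rho^n,\varphi)|\le\ell^2$, and $n$ belongs to one of two groups.

- If $1-t_n\le4^{-j}/R$, the weights $\mu\tau\beta_n$ of these steps sum to at most $\pi^2/R+\mu\tau$.
- If $1-t_n>4^{-j}R-\tau$, let $n_0$ be the last such step. The weights of these steps sum to at most $\beta_{n_0+1}\le(1+\mu(1-t_{n_0}))^{-1}\le1/R$.

The total weight is $1-\beta_1\ge1-1/R$. Consequently
$$S_2\ge\big(\tfrac15-C/R-o(1)\big)\ell^2 .$$

*The term $S_3$.* We have $\|\vartheta^n\|\le M$ and $\|\xi^n\|\le\ell^2$, and $\xi^n\ne0$ for at most $J+1$ indices. Applying part 3 of Lemma 3 to (13), and then using (14), we get
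$$\mu\sum\beta_n\|U^n-U^{n-1}\|^2\lesssim\ell^2+\mu(J+1)M^2=\ell^2+o(\ell^2).$$
By Lemma 6 and the Cauchy–Schwarz inequality,
$$|S_3|\lesssim\alpha\ell\Big(\mu\sum\beta_n\|U^n-U^{n-1}\|^2\Big)^{1/2}\le(C\alpha+o(1))\ell^2 .$$

*The term $S_4$.* We have $\|\zeta^n\|\lesssim\ell^2\mu\lesssim\ell$, and $\zeta^n$ changes at most $J+1$ times. The weights $\beta_n$ are increasing and at most one. Summation by parts gives
$$|S_4|\lesssim M(J+1)\ell=o(\ell^2).$$

Choose $b$ large and $\alpha$ small. For all sufficiently small $\ell$ we then have $(e^N,\varphi_j)\ge\ell^2/10$ for each of the $J$ indices $j$. Bessel's inequality yields $\|e^N\|\ge J^{1/2}\ell^2/10$. Since $\ell\approx H$ and $J\approx\log(1/H)$, the proof is complete. ∎

*Remark 4.* In this setting, Corollary 1 and Theorem 2 show that the worst-case error is exactly of order $LH^r$. In particular, for $k\ge2$ the order $h^r$ holds for all admissible mesh sequences if and only if $\delta\gtrsim h^2$. For $k=1$ and $\delta=h^2$, the worst-case error is of order $h^2|\log h|^{1/2}$. The lower bound is proved only for $d=1$ and the backward Euler method, and we make no claim of sharpness when $s<r$.

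## 6 Higher-order time stepping

The upper bound extends to the discontinuous Galerkin method of any degree $q\ge0$ in time, cf. [11, 13]. In this section constants may also depend on $q$.

Let $\Delta_n=(t_{n-1},t_n]$. For a function $v$ on $\Delta_n$ write $v_+=v(t_{n-1}^+)$ and $v^n=v(t_n)$. Starting from $U^0=P_0u_0$, we seek $U\in\mathbb P_q(\Delta_n;V_n)$ such that, for all $v$ in the same space,
$$B_n(U,v):=\int_{\Delta_n}\big[(U_t,v)+a_n(U,v)\big]dt+(U_+-U^{n-1},v_+)=\int_{\Delta_n}(f,v)\,dt. \tag{15}$$

**Theorem 3.** *Under Assumptions 1 and 2, the solution of (15) satisfies*
$$\max_n\|u(t_n)-U^n\|\lesssim L\,h^r\gamma^{\frac{s}{2s-2}}\sup_t\|u(t)\|_{H^r(\Omega)}+\tau^{q+1}\int_0^T\|A\partial_t^{q+1}u\|\,dt ,$$
*provided that $u\in C([0,T];H^r(\Omega)\cap H^1_0(\Omega))$ and the last integral is finite.*

*Proof.* We begin with a scalar estimate. Let $\lambda\ge0$, let $g$ be a linear functional on $\mathbb P_q(0,1)$, and let $y\in\mathbb P_q(0,1)$ solve
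$$\int_0^1(y'+\lambda y)z+(y(0)-y_0)z(0)=g(z)\qquad\forall z\in\mathbb P_q(0,1).$$
The matrix of this system is invertible for every $\lambda\ge0$, and its inverse is $O((1+\lambda)^{-1})$. For $g=0$ write $y(1)=\mathcal R(\lambda)y_0$. Testing with $y$ shows that $|\mathcal R(\lambda)|<1$ for $\lambda>0$. Moreover, $\mathcal R(\lambda)=1-\lambda+O(\lambda^2)$ near zero and $\mathcal R(\lambda)=O(1/\lambda)$ at infinity. Hence, for some $c_q\in(0,1]$,
$$(1+c_q\lambda)|y(1)|\le|y_0|+C\|g\|. \tag{16}$$

Let $\pi u\in\mathbb P_q(\Delta_n;W)$ agree with $u$ at $t_n$ and have the same moments against $\mathbb P_{q-1}(\Delta_n)$, and set $(\pi u)^0=u_0$. Integration by parts in time gives
$$B_n(\pi u,v)=\int_{\Delta_n}\big(f-A(u-\pi u),v\big)\,dt .$$
Let $\tilde U$ solve (15) with this right-hand side and $\tilde U^0=U^0$. We diagonalize $a_n$ on $V_n$ and apply (16) to $U-\tilde U$. This gives
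$$\max_n\|U^n-\tilde U^n\|\lesssim\int_0^T\|A(u-\pi u)\|\,dt\lesssim\tau^{q+1}\int_0^T\|A\partial_t^{q+1}u\|\,dt .$$

On $\Delta_n$ set $\theta=\tilde U-P_n\pi u$ and $\eta=\pi u-P_n\pi u$, with $\theta^0=0$ and $\eta^0=u_0-P_0u_0$. Since $\pi$ is bounded in the maximum norm in time, (5) shows that
$$h^{-1}\|\eta\|+\|\eta\|_n\le\mathcal E:=Ch^{r-1}\sup_t\|u(t)\|_{H^r(\Omega)} .$$
Equation (7) and the dissipation become
$$B_n(\theta,v)=\int_{\Delta_n}a_n(\eta,v)\,dt-(\eta^{n-1},v_+),\qquad d_n=\|\theta_+-\theta^{n-1}\|^2+\int_{\Delta_n}\|\theta\|_n^2\,dt .$$
Taking $v=\theta$ gives (8).

Next let $z$ be a polynomial of degree $q$ in time, with values in the space considered in Lemma 5, and let $\zeta=z-P_nz$. Since $(\theta_t,\zeta)=0$,
$$B_n(\theta,z)=(\theta_+-\theta^{n-1},\zeta_+)+\int_{\Delta_n}\big[a_n(\theta,\zeta)+a_n(\eta,P_nz)\big]dt-(\eta^{n-1},P_nz_+).$$
These are the four terms estimated in Lemma 5. Thus $|B_n(\theta,z)|$ is bounded by the right-hand side of (9), with $|z|_s$ replaced by $\sup_{\Delta_n}|z|_s$. Applying (16) to each eigencomponent of $\Pi_j\theta$ gives (10), with $1+c_q\mu\tau_n$ on the left. Using the weights of Lemma 3 with parameter $c_q\mu$, we obtain (11) as before.

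Finally, the equivalence of norms on $\mathbb P_q$ and (12) give
$$\tau_n\|(I-\Pi)\theta^n\|^2\lesssim\int_{\Delta_n}\|(I-\Pi)\theta\|^2dt\lesssim\nu^{-1}d_n .$$
This is the inequality used for the high frequencies in the proof of Theorem 1, and the rest of that proof applies unchanged. ∎

## Appendix A. Proof of Lemma 3

The identity $\beta_{n+1}=(1+\mu\tau_n)\beta_n$ gives the first assertion of part 1. It also gives part 2, after multiplying the $n$-th inequality by $\beta_n$ and summing.

If $n<n'\le m$ are consecutive indices with $\chi_n=\chi_{n'}=1$, Assumption 2 implies
$$\prod_{i=n+1}^{n'}(1+\mu\tau_i)\ge1+\mu\delta .$$
Hence a change at step $n$ that is followed by $l$ further changes up to step $m$ has $\beta_n\le(1+\mu\delta)^{-l}$. Summing over $l\ge0$, we get $\sum\chi_n\beta_n\le1+(\mu\delta)^{-1}$. For $\mu\le h^{-2}$ it follows that
$$\sum\omega_n\beta_n\le\frac1\mu+h^2+\frac{h^2}{\mu\delta}\le\frac{2\gamma}{\mu}.$$

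For part 3, multiply the $n$-th inequality by $\beta_n$ and sum. Then use
$$\sum_{n=1}^m\beta_n(y_{n-1}-y_n)=\beta_1y_0+\sum_{n=1}^{m-1}(\beta_{n+1}-\beta_n)y_n-\beta_my_m\le\max_{0\le n\le m}y_n .\qquad∎$$

## Appendix B. Proof of Lemma 6

In case (a) the left-hand side vanishes. In case (b), fix $K\in\mathcal K_n$ and divide it into consecutive intervals $O_1,\dots,O_p$ of length $h/2$, so that $p\le4\ell/h$.

Inside $K$, one of the meshes $\mathcal T_n$, $\mathcal T_{n-1}$ has nodes only at multiples of $h$, and the other only at the points $(i+\frac12)h$. For even $n$ this uses $\mathcal K_n=\mathcal K_{n-1}$. Hence, across the common endpoint of $O_i$ and $O_{i+1}$, at least one of $U^n$, $U^{n-1}$ is a single polynomial.

Let $q_i$ and $D_i$ be the polynomials that represent $U^n$ and $U^n-U^{n-1}$ on $O_i$. Then $q_{i+1}-q_i$ equals either $0$ or $D_{i+1}-D_i$. Since $D_i$ has degree at most $k$,
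$$\|D_i\|_{L^\infty(K)}\lesssim p^kh^{-1/2}\|D_i\|_{L^2(O_i)} .$$
Consequently
$$\|U^n-q_1\|_{L^\infty(K)}\le2\sum_{i=1}^p\|D_i\|_{L^\infty(K)}\lesssim p^{k+1/2}h^{-1/2}\|U^n-U^{n-1}\|_{L^2(K)} .$$

The interpolant $I_n$ reproduces $q_1$ and is bounded in $L^\infty(K)$. Since $|K|=ph/2$, we obtain
$$\|U^n-I_nU^n\|_{L^2(K)}\lesssim(\ell/h)^r\|U^n-U^{n-1}\|_{L^2(K)} .$$

Finally, $\ell\le\alpha H$, $H^{r-1}=h^{r-1}(1+h^2/\tau)^{1/2}$ and $\tau\le h^2$ give
$$(\ell/h)^r\tau^{1/2}\le\alpha^{r-1}\ell\,(1+\tau/h^2)^{1/2}\le\sqrt2\,\alpha\ell .$$
Squaring and summing over $K$ completes the proof. ∎
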